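\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\F{{\mathbb F}}

\begin{document}

\title[Multiple Character Sums]{Multiple Character Sums below the Cube Root Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the bounds of Shkredov and Shparlinski (2017) for sums of a multiplicative character modulo $p$ at $a+b+cd$ and at $a+b(c+d)$, where the variables run over four arbitrary sets. Their bounds save a power of $p$ for sets of size $p^{1/3+\varepsilon}$. With the same general weights, we replace $1/3$ by $9/28$ for the first sum and by $6/19$ for the second. For multilinear weights, and so for the unweighted sums of Hanson, we reach $5/16$.
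\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and previous results}
Let $\chi$ be a nontrivial multiplicative character of the prime field $\F_p$, with $\chi(0)=0$. Let $\cA,\cB,\cC,\cD\subseteq\F_p^*$ be nonempty sets of cardinalities $A,B,C,D$. We study the sums
\begin{align*}
S_\chi&=\sum_{a\in\cA}\sum_{b\in\cB}\sum_{c\in\cC}\sum_{d\in\cD}\alpha_a\beta_{b,c,d}\,\chi(a+b+cd),\\
T_\chi&=\sum_{a\in\cA}\sum_{b\in\cB}\sum_{c\in\cC}\sum_{d\in\cD}\alpha_a\beta_{b,c,d}\,\chi(a+b(c+d)).
\end{align*}
All weights in this paper are complex numbers of modulus at most $1$. We call them \emph{multilinear} if $\beta_{b,c,d}=\beta_b\gamma_c\delta_d$. In that case the identity
\begin{equation}\label{eq:TtoS}
\chi(a+b(c+d))=\chi(b)\chi(c+d+ab^{-1})
\end{equation}
turns $T_\chi$ into a sum of the type $S_\chi$.

The main question is how small the sets can be if one is to save a power of $p$ over the trivial bound $ABCD$. The classical estimate for bilinear sums needs sets of size $p^{1/2+\varepsilon}$. Hanson~\cite{Han} passed this barrier for the unweighted sums $S_\chi$. Shkredov and Shparlinski~\cite[Theorem~1.1]{ShkShp} then showed that, for $BCD\le p^2$ and every fixed integer $\nu\ge1$,
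\begin{equation}\label{eq:SS}
S_\chi,\ T_\chi\ll BCD\,H_0^{-1/(2\nu)}\Delta_\nu,
\end{equation}
where
$$
H_0=\min\left\{(BCD)^{1/2},\ \frac{BCD}{\max\{B,C,D\}}\right\}
$$
and
$$
\Delta_\nu=\begin{cases}A^{1/2}p^{1/2},&\text{if }\nu=1,\\
Ap^{1/(4\nu)}+A^{1/2}p^{1/(2\nu)},&\text{if }\nu\ge2.\end{cases}
$$
With $\nu$ large, this saves a power of $p$ when $A\ge p^\varepsilon$ and $H_0\ge p^{1/2+\varepsilon}$. For $B=C=D$ the threshold is therefore $p^{1/3}$.

As far as we know, the exponent $1/3$ has not been lowered for arbitrary sets, even for four sets of equal size and constant weights. More is known for sets of small doubling~\cite{Chang,SchShk2} and for intervals~\cite{FSX}. The recent work of Cochrane~\cite{Coch} on bilinear sums concerns sets whose size is at least of order $p^{2/5}$.

The threshold $p^{1/3}$ reflects the exponent $3/2$ in the expansion of $b+cd$ and $b(c+d)$. The Szemer\'edi--Trotter theorem has now been proved over $\F_p$ by Lewko~\cite{Lew} and by Miao and Xie~\cite{MiXi}, but a direct application of it gives $3/2$ again. Larger exponents are known for the cardinalities of $\cA\cA+\cA$ and $\cA(\cA+\cA)$, see~\cite{Bloom,RNW} for real sets. Zhi~\cite{Zhi} has obtained $129/85$ and $32/21$, respectively, over $\F_p$. The preprint~\cite{Exp} has further results on both sets, including the exponent $436/277$ for the first. However, a lower bound for the number of values is not enough to estimate $S_\chi$ or $T_\chi$. One has to show, for three unrelated sets, that not even a proportion $p^{-\eta}$ of the triples $(b,c,d)$ is mapped into a small set. We prove estimates of this kind here.

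\subsection{General notation}
Sets are denoted by calligraphic letters and their cardinalities by the matching italic letters. The symbols $\ll$, $\gg$ and $O$ have their usual meaning. We write $U\lesssim V$, or $V\gtrsim U$, if $U\ll V(\log p)^{O(1)}$. Implied constants may depend on $\nu$ and $\varepsilon$ but on nothing else. We can and do assume that $p$ is large.

\subsection{Main results}
Both sums are symmetric in $\cC$ and $\cD$, so the condition $C\le D$ in our first result is only a matter of labelling. Sets with more than $p^{1/2}$ elements can be split into smaller ones.

\begin{theorem}\label{thm:general}
Let $B\le p^{1/2}$ and $C\le D\le p^{1/2}$, and put
\begin{align*}
H_S&=\min\{B^{1/3}C^{5/9}D^{2/3},\ B^{2/3}C^{1/3}D^{2/3},\ D^2\},\\
H_T&=\min\{B^{7/12}C,\ C^2,\ p^{2/3}\}.
\end{align*}
Then, for arbitrary weights $\alpha_a$, $\beta_{b,c,d}$ and a fixed integer $\nu$, we have
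\begin{align*}
S_\chi&\lesssim BCD\,H_S^{-1/(2\nu)}\Delta_\nu\qquad(\nu\ge1),\\
T_\chi&\lesssim BCD\,H_T^{-1/(2\nu)}\Delta_\nu\qquad(\nu\ge2).
\end{align*}
\end{theorem}

If $B=C=D=N\le p^{8/19}$, then $H_S=N^{14/9}$ and $H_T=N^{19/12}$, whereas $H_0=N^{3/2}$. More generally, $H_S>H_0$ whenever $1<B^3<CD^3$.

When the variable $d$ separates in the weight, we can use cancellation in $a$ and in $d$ simultaneously.

\begin{theorem}\label{thm:multi}
Let $p^{1/4}\le A,B,C,D\le p^{1/2}$ and $A\le B$. If the weights are of the form $\beta_{b,c,d}=\beta_{b,c}\delta_d$, then
$$
S_\chi\lesssim ABCD\,p^{1/8}H^{-1/4},
$$
where $H=\min\{(AB)^{3/10}C^{3/5}D^{2/5},\ D^2\}$.
\end{theorem}

To compare the bounds, take four sets of size $N$ with $p^{1/4}\le N\le p^{8/19}$, and $\nu=2$. Then~\eqref{eq:SS} gives $N^{4-3/8}p^{1/8}$ for both sums. Theorem~\ref{thm:general} gives
$$
S_\chi\lesssim N^{4-7/18}p^{1/8},\qquad T_\chi\lesssim N^{4-19/48}p^{1/8},
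$$
and for multilinear weights Theorem~\ref{thm:multi} and~\eqref{eq:TtoS} give
$$
S_\chi,\ T_\chi\lesssim N^{4-2/5}p^{1/8}.
$$

The normalised sum $S_\chi/(ABCD)$ is the mean of the normalised sums over all subsets of $\cA,\cB,\cC,\cD$ of prescribed sizes, and likewise for $T_\chi$. Also, $\Delta_\nu\ll Ap^{1/(4\nu)}$ once $A^\nu\ge p^{1/2}$. Passing to subsets of equal size, we therefore obtain the following ranges.

\begin{cor}\label{cor:range}
For every $\varepsilon>0$ there is $\eta>0$ such that the bound $O(ABCDp^{-\eta})$ holds
\begin{itemize}
\item for $S_\chi$ with arbitrary weights, if $A\ge p^\varepsilon$ and $B,C,D\ge p^{9/28+\varepsilon}$;
\item for $T_\chi$ with arbitrary weights, if $A\ge p^\varepsilon$ and $B,C,D\ge p^{6/19+\varepsilon}$;
\item for both sums with multilinear weights, if $A,B,C,D\ge p^{5/16+\varepsilon}$.
\end{itemize}
\end{cor}

We do not expect these exponents to be optimal, see Section~\ref{sec:comm}.

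\section{Preliminaries}

\subsection{Background from arithmetic combinatorics}
Our geometric input is the incidence bound of Lewko~\cite[Theorem~1]{Lew}.

\begin{lemma}\label{lem:ST}
The number of incidences between $m$ points and $n$ distinct lines in $\F_p^2$ is at most
$$
3(mn)^{2/3}+m+n+2mn/p.
$$
\end{lemma}

The letters $g$ and $h$ always denote invertible affine maps of $\F_p$. For $\cX\subseteq\F_p$ we put
$$
t_\cX(g)=\#\{x\in\cX:\ g(x)\in\cX\}.
$$
This is the number of points of $\cX^2$ on the graph of $g$. The next two lemmas are standard consequences of a bound of Szemer\'edi--Trotter type.

\begin{lemma}\label{lem:rich}
For any $\cX\subseteq\F_p$ we have
$$
\sum_{g:\ t_\cX(g)\ge2+4X^2/p}t_\cX(g)^3\lesssim X^4.
$$
If $X\le2p^{1/2}$, the same bound holds for the sum over all $g$ with $t_\cX(g)\ge2$.
\end{lemma}

\begin{proof}
Let $2+4X^2/p\le k\le X$, and suppose that $n$ maps have $t_\cX(g)\ge k$. Lemma~\ref{lem:ST} gives $kn/2\le3(X^2n)^{2/3}+X^2$, so $n\ll X^4/k^3$. Summing over dyadic $k$ proves the first claim. If $X\le2p^{1/2}$, the remaining maps have $2\le t_\cX(g)<18$. There are at most $X^4$ of them, since two points determine a line.
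\end{proof}

\begin{lemma}\label{lem:triples}
If $\cA,\cB\subseteq\F_p$ and $A\le B\le p^{1/2}$, then
$$
\sum_{g:\ t_\cB(g)\ge2}t_\cA(g)t_\cB(g)^2\lesssim AB^3.
$$
\end{lemma}

\begin{proof}
By the H\"older inequality and Lemma~\ref{lem:rich}, the maps with $t_\cA(g)\ge2$ contribute $\lesssim A^{4/3}B^{8/3}\le AB^3$. If $t_\cA(g)=1$, the graph of $g$ joins a point of $\cA^2$ to at least $t_\cB(g)-1$ other points of $\cB^2$. Hence $\sum t_\cB(g)\le2A^2B^2$ over the maps with $t_\cA(g)=1$ and $t_\cB(g)\ge2$. By the Cauchy inequality and Lemma~\ref{lem:rich}, these maps contribute $\lesssim(A^2B^2\cdot B^4)^{1/2}$.
\end{proof}

Let $I$ be the number of solutions to
$$
b+cd=b'+c'd',\qquad b,b'\in\cB,\ c,c'\in\cC,\ d,d'\in\cD.
$$
The estimate~\eqref{eq:SS} for $S_\chi$ rests on the bound
\begin{equation}\label{eq:RNRS}
I\ll(BCD)^{3/2}+BCD\max\{B,C,D\}\qquad(BCD\le p^2)
\end{equation}
of Roche-Newton, Rudnev and Shkredov~\cite{RNRS}, see~\cite[Lemma~2.1]{ShkShp}. We use it only for an error term.

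\subsection{The polynomial $b+cd$}
Let $\cL$ be the set of the $BC$ maps
$$
\ell_{b,c}(x)=b+cx,\qquad b\in\cB,\ c\in\cC.
$$
For $\ell,\ell'\in\cL$ we put
$$
w(\ell,\ell')=\#\bigl(\ell(\cD)\cap\ell'(\cD)\bigr)=t_\cD(\ell^{-1}\ell').
$$
The matrix $w$ is a Gram matrix, and the sum of its entries is $I$. We say that $\cL^+\subseteq\cL$ is \emph{$k$-overlapping} if
$$
\sum_{\ell,\ell'\in\cK}w(\ell,\ell')\ge2kK^2\qquad\text{for every }\cK\subseteq\cL^+.
$$

The next lemma is used in the proofs of both theorems. It shows that if the images $\ell(\cD)$ overlap heavily, then the preimages $\ell^{-1}(\cA)$ cannot lie in a small set. The use of the quotients $\ell^{-1}\ell'$ goes back to Elekes and has been developed in~\cite{RNW,RudShk}. Positivity is used as in Shkredov's eigenvalue method~\cite{Shk}, which has been combined with collinear triples in~\cite{MRSS,OSS} for sets with few products. We carry out this combination in the affine group, where no hypothesis on product sets is needed.

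\begin{lemma}\label{lem:key}
Let $A\le B\le p^{1/2}$ and $D\le p^{1/2}$, and let $\cL^+\subseteq\cL$ be $k$-overlapping for some real $k>1$. For $\cX\subseteq\F_p$ put
$$
R=\#\{(a,\ell)\in\cA\times\cL^+:\ \ell^{-1}(a)\in\cX\}.
$$
Then
$$
\frac{kR^2}{A}\lesssim A^{1/2}B^{3/2}C\left(X^{2/3}D^{4/3}+\frac{XD^2}{(kp)^{1/2}}\right)+I.
$$
\end{lemma}

\begin{proof}
Let $\cL_a=\{\ell\in\cL^+:\ell^{-1}(a)\in\cX\}$. Consider the triples $(a,\ell,\ell')$ with
$$
a\in\cA,\qquad\ell=\ell_{b,c}\in\cL_a,\qquad\ell'=\ell_{b',c'}\in\cL_a,\qquad w(\ell,\ell')\ge k,
$$
and let $\Sigma$ be the sum of $w(\ell,\ell')$ over them. Since $\cL^+$ is $k$-overlapping,
$$
\Sigma\ge k\sum_{a\in\cA}L_a^2\ge kR^2/A.
$$

To each triple we attach $g=\ell^{-1}\ell'$ and $x=(\ell')^{-1}(a)$. Both $x$ and $g(x)=\ell^{-1}(a)$ lie in $\cX$, so a pair $(\ell,\ell')$ occurs with at most $t_\cX(g)$ values of $a$. Thus the triples with $t_\cX(g)=1$ contribute at most $I$ to $\Sigma$. So do the triples with $a=b=b'$. Let $n(g,x)$ be the number of the remaining triples to which $(g,x)$ is attached. We claim that
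\begin{equation}\label{eq:coll}
\sum_{g,x}n(g,x)^2\lesssim AB^3C^2.
\end{equation}

Suppose that $(a,\ell,\ell')$ and $(a_1,\ell_1,\ell_1')$ give the same pair $(g,x)$. Then the map $h=\ell_1\ell^{-1}=\ell_1'(\ell')^{-1}$ satisfies
$$
h(a)=a_1\in\cA,\qquad h(b)=\ell_1(0)\in\cB,\qquad h(b')=\ell_1'(0)\in\cB,
$$
and both triples are determined by $(h,a,b,b',c,c')$. By Lemma~\ref{lem:triples}, there are $\lesssim AB^3$ choices of $(h,a,b,b')$ with $b\ne b'$. If $b=b'\ne a$, then $h$ is determined by $a$, $b$, $h(a)$ and $h(b)$, which leaves at most $A^2B^2\le AB^3$ choices. This proves~\eqref{eq:coll}.

By the Cauchy inequality,
$$
\Sigma\le2I+\sum_{g,x}n(g,x)t_\cD(g)\lesssim I+A^{1/2}B^{3/2}C\Bigl(\sum_gt_\cX(g)t_\cD(g)^2\Bigr)^{1/2},
$$
where the last sum is over $g$ with $t_\cX(g)\ge2$ and $t_\cD(g)\ge k>1$. If $X\le p^{1/2}$, this sum is $\lesssim X^{4/3}D^{8/3}$ by the H\"older inequality and Lemma~\ref{lem:rich}. If $X>p^{1/2}$, the same bound holds for the terms with $t_\cX(g)\ge6X^2/p$, and the other terms add up to at most
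$$
\frac{6X^2}{kp}\sum_{g:\ t_\cD(g)\ge2}t_\cD(g)^3\lesssim\frac{X^2D^4}{kp}.
$$
The result follows.
\end{proof}

We can now improve~\eqref{eq:RNRS}. For three sets of size $N$, the next lemma replaces $N^{9/2}$ by $N^{40/9}$.

\begin{lemma}\label{lem:energy}
If $B,C,D\le p^{1/2}$, then
$$
I\lesssim B^{5/3}C^{13/9}D^{4/3}+B^{4/3}C^{5/3}D^{4/3}+B^2C^2.
$$
\end{lemma}

\begin{proof}
Put $k=I/(8B^2C^2)$. We may assume that $k>1$. Let $\cL^+$ be the set of $\ell\in\cL$ with $\sum_{\ell'\in\cL}w(\ell,\ell')\ge I/(2BC)$. For $\cK\subseteq\cL^+$, the Cauchy inequality for the positive semidefinite form $w$ gives
$$
\left(\frac{KI}{2BC}\right)^2\le\Bigl(\sum_{\ell\in\cK}\sum_{\ell'\in\cL}w(\ell,\ell')\Bigr)^2\le I\sum_{\ell,\ell'\in\cK}w(\ell,\ell').
$$
Hence $\cL^+$ is $k$-overlapping.

Define $\psi\ge0$ on $\F_p$ by
$$
\psi(x)^3=\sum_{g:\ g(0)=x,\ t_\cD(g)\ge2}t_\cD(g)^3.
$$
Then $\sum_x\psi(x)^3\lesssim D^4$ by Lemma~\ref{lem:rich}. The pairs $(\ell,\ell')$ with $\ell\notin\cL^+$ contribute at most $I/2$ to $I$, and those with $w(\ell,\ell')\le1$ contribute at most $I/8$. For fixed $\ell\in\cL^+$ and $a\in\cB$, the maps $\ell^{-1}\ell_{a,c}$, $c\in\cC$, are distinct and send $0$ to $\ell^{-1}(a)$. The H\"older inequality in $c$ therefore yields
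$$
I\ll C^{2/3}\sum_{a\in\cB}\sum_{\ell\in\cL^+}\psi(\ell^{-1}(a)).
$$
So there is a dyadic level $\cX=\{x:\tau\le\psi(x)<2\tau\}$ with $I\lesssim C^{2/3}\tau R$, where $R$ is defined as in Lemma~\ref{lem:key} with $\cA=\cB$. In particular,
\begin{equation}\label{eq:X}
X\lesssim D^4\tau^{-3}\lesssim C^2D^4R^3I^{-3}.
\end{equation}
Lemma~\ref{lem:key} now gives
$$
\frac{IR^2}{B^3C^2}\lesssim B^2CX^{2/3}D^{4/3}+\frac{B^3C^2XD^2}{(Ip)^{1/2}}+I.
$$

If the first term on the right is the largest, then~\eqref{eq:X} gives $I^3\lesssim B^5C^{13/3}D^4$, as required.

If the second is the largest, then~\eqref{eq:X}, together with $R\le B^2C$ and $BC\le p$, gives
$$
I^{9/2}\lesssim B^8C^7D^6p^{-1/2}\le B^{15/2}C^{13/2}D^6,
$$
which is the same bound.

If the third is the largest, then $R^2\lesssim B^3C^2$. We also have $R\le BCX$, because $\ell$ and $\ell^{-1}(a)$ determine $a$. Hence~\eqref{eq:X} gives $I^3\lesssim BC^3D^4R^2\lesssim B^4C^5D^4$.
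\end{proof}

\subsection{The polynomial $b(c+d)$}
In this subsection we fix $\cU\subseteq\F_p$ with $1\le U\le2p^{1/2}$. For $\cB,\cX\subseteq\F_p^*$, with $\cB$ nonempty, we put
$$
\rho(\cB,\cX)=\frac{\#\{(b,u,v)\in\cB\times\cU^2:\ b(u-v)\in\cX\}}{BU^2}.
$$
We call $\cX$ \emph{symmetric} if $\cX=-\cX$. We show that a small set with large $\rho(\cB,\cX)$ leads to a set for which both of the energies
$$
E_3^+(\cX)=\sum_{y\in\F_p}\bigl(\#(\cX\cap(\cX+y))\bigr)^3,\qquad
E_3^\times(\cX)=\sum_{r\in\F_p^*}\bigl(\#(\cX\cap r\cX)\bigr)^3
$$
are large, even after passing to subsets. This is ruled out by a decomposition of Balog--Wooley type~\cite{BalWool}. For real sets the one we need is due to Shakan~\cite{Sha}, and versions over $\F_p$ appear in~\cite{Lew,Zhi}. We include the proof, since we need symmetric parts and the range $X\le p^{2/3}$.

\begin{lemma}\label{lem:decomp}
Let $\cX\subseteq\F_p^*$ be symmetric, $X\le p^{2/3}$ and $Z>0$. Then $\cX$ is the disjoint union of symmetric sets $\cX_1$ and $\cX_2$ with
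$$
E_3^+(\cX_1)\lesssim X^7/Z,\qquad E_3^\times(\cX_2)\le Z.
$$
\end{lemma}

\begin{proof}
Suppose that $\cV\subseteq\cX$ is symmetric and $E_3^\times(\cV)>Z$. There are $t\ge1$ and $\cR\subseteq\F_p^*$ such that $\#(\cV\cap r\cV)\ge t$ for $r\in\cR$ and $Rt^3\gtrsim Z$. Since $Rt\le X^2$, we have $t\gtrsim Z^{1/2}/X$. The even function $n(x)=\#\{r\in\cR:x\in r\cV\}$ has sum at least $Rt$ over $\cV$. One of its dyadic levels is thus a nonempty symmetric set $\cW\subseteq\cV$ on which $n(x)\gtrsim Rt/W$.

For $\cY\subseteq\F_p$, let $m(\cW,\cY)$ be the number of $(x,y)\in\cW\times\cY$ with $x+y\in\cX$. Each such pair, with each $r$ counted by $n(x)$, gives a different incidence between a point $(x/r,x+y)\in\cX^2$ and one of the $RY$ lines $z\mapsto rz+y$. By Lemma~\ref{lem:ST}, the number of these incidences is
$$
O\bigl(X^{4/3}(RY)^{2/3}+X^{1/2}RY\bigr).
$$
Here we have used $X^2/p\le X^{1/2}$. The term $X^2$ is not needed, because there are at most $XRY$ incidences and $\min\{X^2,XRY\}\le X^{4/3}(RY)^{2/3}$. Hence
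\begin{equation}\label{eq:piece}
m(\cW,\cY)\lesssim W\bigl(X^{4/3}Y^{2/3}Z^{-1/3}+X^{3/2}YZ^{-1/2}\bigr).
\end{equation}

Starting from $\cV=\cX$, we remove such sets $\cW$ until the remainder $\cX_2$ satisfies $E_3^\times(\cX_2)\le Z$. Let $\cX_1$ be the union of the removed sets. For $\tau\ge1$, let $\cY$ be the set of $y$ with $\#(\cX_1\cap(\cX_1+y))\ge\tau$. Summing~\eqref{eq:piece} over the removed sets, we get
$$
\tau Y\lesssim X^{7/3}Y^{2/3}Z^{-1/3}+X^{5/2}YZ^{-1/2}.
$$
So either $\tau^3Y\lesssim X^7/Z$ or $\tau^2\lesssim X^5/Z$. As $\tau Y\le X^2$, the second alternative implies the first. It remains to sum over dyadic $\tau$.
\end{proof}

The next lemma bounds $E_3^+$ from below. It counts the identities $b(u-v)-b(u'-v)=b(u-u')$, in the spirit of Schoen and Shkredov~\cite{SchShk1}.

\begin{lemma}\label{lem:add}
Let $B\le p^{1/2}$, let $\cX\subseteq\F_p^*$ be symmetric, and suppose that $\rho=\rho(\cB,\cX)>0$. Then
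$$
\frac{\rho^4}{X}\lesssim\frac1{U^2}+\frac1{BU}+\frac{E_3^+(\cX)^{1/6}}{B^{5/6}U^{5/3}}.
$$
\end{lemma}

\begin{proof}
For $b\in\cB$ and $v\in\cU$ put
$$
\cU_{b,v}=\{u\in\cU:\ b(u-v)\in\cX\},\qquad\cU_b=\{v\in\cU:\ U_{b,v}\ge\rho U/4\}.
$$
By symmetry, $u\in\cU_{b,v}$ if and only if $v\in\cU_{b,u}$. Let $f(y)$ be the number of $(b,u,v)$ with $b\in\cB$, $u,v\in\cU_b$ and $b(u-v)=y$. Then $\sum_{y\in\cX}f(y)\ge\rho BU^2/2$, so that $\sum_yf(y)^2\gg\rho^2B^2U^4/X$. We estimate
$$
\Sigma=\sum_{b\in\cB}\sum_{v\in\cU}\sum_{u,u'\in\cU_{b,v}}f(b(u-u'))
$$
in two ways.

The function $f$ is a sum of autocorrelations, so for each $b$ the matrix $\bigl(f(b(u-u'))\bigr)_{u,u'}$ is positive semidefinite. Its quadratic form is therefore convex, and averaging over $v$ gives
\begin{equation}\label{eq:lower}
\begin{split}
\Sigma&\ge\frac1U\sum_{b\in\cB}\sum_{u,u'\in\cU}U_{b,u}U_{b,u'}f(b(u-u'))\\
&\ge\frac{\rho^2U}{16}\sum_yf(y)^2\gg\frac{\rho^4B^2U^5}{X}.
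\end{split}
\end{equation}

For the upper bound, let $\tau\ge10U$, and suppose that $\cY=\{y\ne0:f(y)\ge\tau\}$ is nonempty. We apply Lemma~\ref{lem:ST} to the points of $\cU\times\cY$ and the $BU\le2p$ lines $z\mapsto b(z-v)$. This gives
$$
\tau Y\le3(BU^2Y)^{2/3}+BU+5UY.
$$
Since $\tau\le\min\{BU,U^2\}$, it follows that $\tau^3Y\ll B^2U^4+BU\tau^2\ll B^2U^4$. Thus
\begin{equation}\label{eq:f3}
\sum_{y\ne0:\ f(y)\ge10U}f(y)^3\lesssim B^2U^4.
\end{equation}

For distinct $x,x'\in\cX$, let $n(x,x')$ be the number of $(b,v,u,u')\in\cB\times\cU^3$ with $b(u-v)=x$ and $b(u'-v)=x'$. Note that $v,u,u'$ are distinct. If $(b_1,v_1,u_1,u_1')$ gives the same $(x,x')$, then $h(z)=v_1+(b/b_1)(z-v)$ sends $v,u,u'$ to $v_1,u_1,u_1'$. Both quadruples are determined by $(b,h,v,u,u')$, so Lemma~\ref{lem:rich} gives
\begin{equation}\label{eq:n2}
\sum_{x\ne x'}n(x,x')^2\lesssim BU^4.
\end{equation}

The terms of $\Sigma$ with $u=u'$ add up to at most $BU^2f(0)\le B^2U^3$. The terms smaller than $10U$ add up to at most $10BU^4$. What remains is the sum of $n(x,x')f(x-x')$ over distinct $x,x'\in\cX$ with $f(x-x')\ge10U$. By the H\"older inequality and~\eqref{eq:f3}, the sum of $f(x-x')^2$ over these pairs is $\lesssim E_3^+(\cX)^{1/3}(B^2U^4)^{2/3}$. The Cauchy inequality and~\eqref{eq:n2} now yield
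$$
\Sigma\lesssim B^2U^3+BU^4+B^{7/6}U^{10/3}E_3^+(\cX)^{1/6}.
$$
Comparison with~\eqref{eq:lower} completes the proof.
\end{proof}

We obtain the lower bound for $E_3^\times$ by working with an extremal pair of sets, a device familiar from Petridis~\cite{Pet}.

\begin{lemma}\label{lem:count}
If $B\le p^{1/2}$, then for any $\cX\subseteq\F_p^*$ we have
$$
\rho(\cB,\cX)^4\lesssim\frac{X}{\min\{B^{7/12}U,\ U^2,\ p^{2/3}\}}.
$$
\end{lemma}

\begin{proof}
The case $U=1$ is trivial, so let $U\ge2$. Replacing $\cX$ by $\cX\cup(-\cX)$, we may take it symmetric. Deleting from $\cB$ the elements with the smallest values of $\rho(\{b\},\cX)$ does not decrease $\rho(\cB,\cX)$. It is therefore enough to treat the case
\begin{equation}\label{eq:Bsmall}
B^{7/12}U\le\min\{U^2,p^{2/3}\}.
\end{equation}

Let $\omega$ be the largest number such that
\begin{equation}\label{eq:omega}
X'\ge\omega\,\rho(\cB',\cX')^4(B')^{7/12}
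\end{equation}
for all nonempty $\cB'\subseteq\cB$ and all symmetric $\cX'\subseteq\F_p^*$. We have to show that $\omega\gtrsim U$. Equality holds in~\eqref{eq:omega} for some pair with $\rho(\cB',\cX')>0$. Our hypotheses pass to subsets of $\cB$, so we may rename this pair $(\cB,\cX)$. Thus
\begin{equation}\label{eq:extr}
X=\omega\rho^4B^{7/12},\qquad\text{where }\rho=\rho(\cB,\cX)>0.
\end{equation}
If $X>p^{2/3}$, then $\omega\ge U$ by~\eqref{eq:Bsmall}. So let $X\le p^{2/3}$.

We claim that every symmetric $\cV\subseteq\cX$ with $\rho(\cB,\cV)\ge\rho/2$ satisfies
\begin{equation}\label{eq:mult}
E_3^\times(\cV)\gtrsim\rho^{16}B^2U^2X.
\end{equation}
Put $\varphi(b)=\rho(\{b\},\cV)$ and $\cB_0=\{b\in\cB:\varphi(b)\ge\rho/4\}$. For $r\in\F_p^*$ put
$$
\cB_r=\cB_0\cap r\cB_0,\qquad\cV_r=\cV\cap r\cV,
$$
and let $E=\sum_{r\ne0}B_r^2$. Let $Q(r)$ be the number of solutions to $u'-v'=r(u-v)\ne0$ with all variables in $\cU$. Then $Q(r)$ is the sum of $t_\cU(g)(t_\cU(g)-1)$ over the maps $g$ of slope $r$, while the sum of $t_\cU(g)$ over these maps is $U^2$. By the Cauchy inequality and Lemma~\ref{lem:rich},
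$$
\sum_{r\ne0}Q(r)^2\le U^2\sum_gt_\cU(g)(t_\cU(g)-1)^2\lesssim U^6.
$$
At least $\rho BU^2/4$ triples $(b,u,v)\in\cB_0\times\cU^2$ have $b(u-v)\in\cV$. Counting the pairs of triples with the same value, we obtain
$$
\frac{\rho^2B^2U^4}{16X}\le\sum_{r\ne0}B_rQ(r)\lesssim E^{1/2}U^3,
$$
and so
\begin{equation}\label{eq:E}
E\gtrsim\rho^4B^4U^2X^{-2}.
\end{equation}

Put $\rho_r=\rho(\cB_r,\cV_r)$, with $\rho_r=0$ if $\cB_r$ is empty. The matrix $(B_{b/b'})_{b,b'}$ is positive semidefinite. Averaging over $u$ and $v$ and using convexity, we get
\begin{align*}
\sum_{r\ne0}B_r^2\rho_r&=\frac1{U^2}\sum_{u,v\in\cU}\sum_{b,b'\in\cB_0}B_{b/b'}\,\mathbf 1_\cV(b(u-v))\,\mathbf 1_\cV(b'(u-v))\\
&\ge\sum_{b,b'\in\cB_0}B_{b/b'}\,\varphi(b)\varphi(b')\ge\frac{\rho^2E}{16}.
\end{align*}
We now apply~\eqref{eq:omega} to each pair $(\cB_r,\cV_r)$, and then use $B_r\le B$ and the H\"older inequality:
\begin{align*}
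E_3^\times(\cV)&\ge\omega^3\sum_{r\ne0}\rho_r^{12}B_r^{7/4}\\
&\ge\omega^3B^{-1/4}\sum_{r\ne0}\rho_r^{12}B_r^2\gg\omega^3B^{-1/4}\rho^{24}E.
\end{align*}
Together with~\eqref{eq:extr} and~\eqref{eq:E}, this proves~\eqref{eq:mult}.

Apply Lemma~\ref{lem:decomp} with $Z=\rho^{16}B^2U^2X(\log p)^{-c}$, where $c$ is a large absolute constant. By~\eqref{eq:mult} we have $\rho(\cB,\cX_2)<\rho/2$. Hence
$$
\rho(\cB,\cX_1)\ge\rho/2,\qquad E_3^+(\cX_1)\lesssim X^6\rho^{-16}B^{-2}U^{-2}.
$$
We apply Lemma~\ref{lem:add} to $\cX_1$ and multiply by $B^{7/12}$. In view of~\eqref{eq:Bsmall} and~\eqref{eq:extr}, this gives
$$
\frac1\omega\lesssim\frac{B^{7/12}}{U^2}+\frac1{B^{5/12}U}+\frac{X}{\rho^{8/3}B^{7/12}U^2}\le\frac2U+\frac\omega{U^2}.
$$
Therefore $\omega\gtrsim U$.
\end{proof}

\subsection{Moments of character sums}
The only fact about $\chi$ that we need is the following consequence of the Weil bound. It goes back to Davenport and Erd\H os~\cite{DavErd}; see~\cite[Lemma~2.3]{ShkShp} for this form.

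\begin{lemma}\label{lem:moment}
For any $\cA\subseteq\F_p^*$, any weights $\alpha_a$ and any fixed integer $\nu\ge1$,
$$
\sum_{\lambda\in\F_p}\Bigl|\sum_{a\in\cA}\alpha_a\chi(a+\lambda)\Bigr|^{2\nu}\ll\Delta_\nu^{2\nu}.
$$
\end{lemma}

\section{Proof of Theorem~\ref{thm:general}}

Here and in the next section we write
$$
F(\lambda)=\Bigl|\sum_{a\in\cA}\alpha_a\chi(a+\lambda)\Bigr|.
$$

\subsection{Bound on $S_\chi$}
This step is the same as in~\cite{ShkShp}. Let $n(\lambda)$ count the triples $(b,c,d)$ with $b+cd=\lambda$. Then $\sum n(\lambda)=BCD$ and $\sum n(\lambda)^2=I$, so the H\"older inequality gives
$$
|S_\chi|^{2\nu}\le\Bigl(\sum_\lambda n(\lambda)F(\lambda)\Bigr)^{2\nu}\le(BCD)^{2\nu-2}I\sum_\lambda F(\lambda)^{2\nu}.
$$
Lemma~\ref{lem:energy} states that $I\lesssim(BCD)^2/H_S$, and Lemma~\ref{lem:moment} finishes the proof.

\subsection{Bound on $T_\chi$}
Split $\cD$ into at most $2D/C$ parts of size at most $C$. For one part $\cD'$, put $\cU=\cC\cup(-\cD')$, so that $C\le U\le2C$. It suffices to show that
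\begin{equation}\label{eq:mean}
\frac1{BU^2}\sum_{b\in\cB}\sum_{u,v\in\cU}F(b(u-v))\lesssim H_T^{-1/(2\nu)}\Delta_\nu.
\end{equation}
The terms with $u=v$ contribute at most $A/C$ to the left side, and those with $F<1$ contribute at most $1$. Both are acceptable, since $H_T\le\min\{C^2,p\}$ and $\Delta_\nu\ge\max\{A,p^{1/(2\nu)}\}$.

The other terms fall into $O(\log p)$ dyadic levels
$$
\cX=\{\lambda\in\F_p^*:\ \tau\le F(\lambda)<2\tau\},
$$
each of which contributes at most $2\tau\rho$, where $\rho=\rho(\cB,\cX)\le1$. As $\nu\ge2$, Lemmas~\ref{lem:count} and~\ref{lem:moment} give
$$
(\tau\rho)^{2\nu}\le\tau^{2\nu}\rho^4\lesssim\tau^{2\nu}X/H_T\ll\Delta_\nu^{2\nu}/H_T.
$$
This proves~\eqref{eq:mean}.

\section{Proof of Theorem~\ref{thm:multi}}

\subsection{Two level sets}
We may assume that $S_\chi\ne0$. Put
$$
\sigma=\frac{|S_\chi|}{ABCD},\qquad P=p^{1/2}\sigma^{-4}.
$$
We have to show that $P\gtrsim H$. Since $H\le p$, we may assume that $\sigma\ge p^{-1/8}$. Let
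$$
G(x)=\Bigl|\sum_{d\in\cD}\delta_d\chi(d-x)\Bigr|.
$$
As $A,D\ge p^{1/4}$, Lemma~\ref{lem:moment} with $\nu=2$ gives
\begin{equation}\label{eq:fourth}
\sum_{y\in\F_p}F(y)^4\ll A^4p^{1/2},\qquad\sum_{x\in\F_p}G(x)^4\ll D^4p^{1/2}.
\end{equation}
For $\ell\in\cL$ put
$$
\sigma_\ell=\frac1{AD}\Bigl|\sum_{a\in\cA}\sum_{d\in\cD}\alpha_a\delta_d\chi(a+\ell(d))\Bigr|,
$$
so that $\sum_\ell\sigma_\ell\ge\sigma BC$. For $\ell=\ell_{b,c}$ we have $a+\ell(d)=c(d-\ell^{-1}(-a))$. This leads to the two bounds
$$
AD\sigma_\ell\le\sum_{d\in\cD}F(\ell(d)),\qquad AD\sigma_\ell\le\sum_{a\in-\cA}G(\ell^{-1}(a)).
$$

We discard the maps with $\sigma_\ell<\sigma/2$. For any other map, the terms with $F<\sigma A/4$ contribute at most $AD\sigma_\ell/2$ to the first sum, and the same holds for the terms with $G<\sigma D/4$ in the second. We choose a dominant dyadic level in each sum, and then pigeonhole over $\ell$. This gives numbers $\xi,\zeta\in[\sigma/4,1]$, sets
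$$
\cY=\{y:\ F(y)\ge\xi A\},\qquad\cX=\{x:\ G(x)\ge\zeta D\},
$$
and a set $\cL^+\subseteq\cL$ with $\sum_{\ell\in\cL^+}\sigma_\ell\gtrsim\sigma BC$, such that every $\ell\in\cL^+$ satisfies
\begin{equation}\label{eq:levels}
\#(\ell(\cD)\cap\cY)\gtrsim\frac{\sigma D}{\xi},\qquad\#(\ell^{-1}(-\cA)\cap\cX)\gtrsim\frac{\sigma_\ell A}{\zeta}.
\end{equation}
By~\eqref{eq:fourth}, we have $Y\ll p^{1/2}\xi^{-4}$ and $X\ll p^{1/2}\zeta^{-4}$.

\subsection{Conclusion}
For $\cK\subseteq\cL^+$, the Cauchy inequality and~\eqref{eq:levels} give
\begin{align*}
\sum_{\ell,\ell'\in\cK}w(\ell,\ell')&\ge\frac1Y\Bigl(\sum_{\ell\in\cK}\#(\ell(\cD)\cap\cY)\Bigr)^2\\
&\gtrsim\frac{K^2\sigma^2\xi^2D^2}{p^{1/2}}\gg\frac{K^2D^2}{P}.
\end{align*}
So $\cL^+$ is $k$-overlapping for some $k\gtrsim D^2/P$. If $k\le1$, then $P\gtrsim D^2\ge H$ and we are done.

Otherwise we apply Lemma~\ref{lem:key} with $-\cA$ in place of $\cA$. Put $\vartheta=\sigma/\zeta$, so that $\sigma\le\vartheta\le4$. Then $R\gtrsim\vartheta ABC$ by~\eqref{eq:levels}, and $X\ll\vartheta^4P$. After division by $\vartheta^2$, the lemma gives
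$$
\frac{A(BCD)^2}{P}\lesssim A^{1/2}B^{3/2}C\left(P^{2/3}D^{4/3}+\frac{P^{3/2}D}{p^{1/2}}\right)+\frac I{\sigma^2}.
$$

If the first of the three terms on the right is the largest, then
$$
P^{5/3}\gtrsim(AB)^{1/2}CD^{2/3}\ge H^{5/3}.
$$

If the second is the largest, then, since $p^{1/2}\ge(AB)^{1/4}C^{1/2}$,
$$
P^{5/2}\gtrsim(AB)^{1/2}CDp^{1/2}\ge(AB)^{3/4}C^{3/2}D\ge H^{5/2}.
$$

Suppose that the third is the largest. Our assumptions on the sizes imply that $\max\{B,C,D\}\le(BCD)^{1/2}$, so $I\ll(BCD)^{3/2}$ by~\eqref{eq:RNRS}. Using $\sigma^2=p^{1/4}P^{-1/2}$ and then $p^{1/6}\ge C^{4/15}D^{1/15}$, we obtain
$$
P\gtrsim p^{1/6}A^{2/3}(BCD)^{1/3}\ge A^{2/3}B^{1/3}C^{3/5}D^{2/5}\ge H.
$$
Thus $P\gtrsim H$ in every case.

\section{Comments}\label{sec:comm}

The Paley graph conjecture predicts a power saving for sets of size $p^\varepsilon$. For arguments which, like ours, combine Lemma~\ref{lem:moment} with the expansion of a polynomial in three of the variables, the natural goal is $p^{1/4+\varepsilon}$. We have not reached it. The difficulty is already visible when all the sets equal a subgroup $\cG\subseteq\F_p^*$ of order $N$. Then $b+cd$ and $b(c+d)$ take their values in $\cG+\cG$, which has at most $N^2$ elements. To bring the exponents of Corollary~\ref{cor:range} below $3/10$ in this way, one would need a lower bound for $\#(\cG+\cG)$ with an exponent larger than the $5/3$ of Shkredov and Vyugin~\cite{ShkVyu}. We know of no such bound.

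For $\cB=\cC=\cD=\cG$ and $N\le p^{1/2}$, Lemma~\ref{lem:energy} says that the additive energy of $\cG$ is $\lesssim N^{22/9}$. This is the exponent obtained in~\cite{OSS} for real sets with few products. So any improvement of the exponent $40/9$ for three arbitrary sets would have to improve $22/9$ for subgroups.

For multilinear weights, Theorem~\ref{thm:multi} also holds with $\cA$ and $\cB$ interchanged, and with $\cC$ and $\cD$ interchanged. Moreover, by~\eqref{eq:TtoS} our bound for $T_\chi$ then applies to $S_\chi$. It gives a power saving when $D\ge p^\varepsilon$ and $A,B,C\ge p^{6/19+\varepsilon}$.

Finally, for any three sets of size $N\le p^{1/2}$, Lemmas~\ref{lem:energy} and~\ref{lem:count} imply that
$$
\#(\cB+\cC\cD)\gtrsim N^{14/9},\qquad\#\bigl(\cB(\cC+\cD)\bigr)\gtrsim\min\{N^{19/12},p^{2/3}\}.
$$

\begin{thebibliography}{99}

\bibitem{BalWool} A. Balog and T. D. Wooley, `A low-energy decomposition theorem', \emph{Quart. J. Math.}, \textbf{68} (2017), 207--226.

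\bibitem{Bloom} T. F. Bloom, `Control and its applications in additive combinatorics', \emph{Preprint}, 2025, arXiv:2501.09470.

\bibitem{Chang} M.-C. Chang, `On a question of Davenport and Lewis and new character sum bounds in finite fields', \emph{Duke Math. J.}, \textbf{145} (2008), 409--442.

\bibitem{Coch} A. Cochrane, `Breaking the square-root barrier for Paley cliques and bilinear character sums', \emph{Preprint}, 2026, arXiv:2612.36673.

\bibitem{DavErd} H. Davenport and P. Erd\H os, `The distribution of quadratic and higher residues', \emph{Publ. Math. Debrecen}, \textbf{2} (1952), 252--265.

\bibitem{Exp} `Expansion estimates via double-popular-sum methods and weighted collisions', \emph{Preprint}, 2026, arXiv:2612.25515.

\bibitem{FSX} \'E. Fouvry, I. E. Shparlinski and P. Xi, `Estimates for trilinear and quadrilinear character sums', \emph{Rev. Mat. Iberoam.}, \textbf{41} (2025), 1925--1956.

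\bibitem{Han} B. Hanson, `Estimates for character sums with various convolutions', \emph{Acta Arith.}, \textbf{179} (2017), 133--146.

\bibitem{Lew} M. Lewko, `A Szemer\'edi--Trotter theorem in arbitrary fields', \emph{Preprint}, 2026, arXiv:2609.27023.

\bibitem{MiXi} C. Miao and R. Xie, `The Szemer\'edi--Trotter estimate in finite field with its applications', \emph{Preprint}, 2026, arXiv:2609.35190.

\bibitem{MRSS} B. Murphy, M. Rudnev, I. D. Shkredov and Yu. N. Shteinikov, `On the few products, many sums problem', \emph{J. Th\'eor. Nombres Bordeaux}, \textbf{31} (2019), 573--602.

\bibitem{OSS} K. I. Olmezov, A. S. Semchankau and I. D. Shkredov, `On popular sums and differences for sets with small multiplicative doubling', \emph{Math. Notes}, \textbf{108} (2020), 557--565.

\bibitem{Pet} G. Petridis, `New proofs of Pl\"unnecke-type estimates for product sets in groups', \emph{Combinatorica}, \textbf{32} (2012), 721--733.

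\bibitem{RNRS} O. Roche-Newton, M. Rudnev and I. D. Shkredov, `New sum-product type estimates over finite fields', \emph{Adv. Math.}, \textbf{293} (2016), 589--605.

\bibitem{RNW} O. Roche-Newton and A. Warren, `New expander bounds from affine group energy', 2019, arXiv:1905.03701.

\bibitem{RudShk} M. Rudnev and I. D. Shkredov, `On the growth rate in $SL_2(\F_p)$, the affine group and sum-product type implications', \emph{Mathematika}, \textbf{68} (2022), 738--783.

\bibitem{SchShk1} T. Schoen and I. D. Shkredov, `On sumsets of convex sets', \emph{Combin. Probab. Comput.}, \textbf{20} (2011), 793--798.

\bibitem{SchShk2} T. Schoen and I. D. Shkredov, `Character sums estimates and an application to a problem of Balog', 2020, arXiv:2004.01885.

\bibitem{Sha} G. Shakan, `On higher energy decompositions and the sum-product phenomenon', \emph{Math. Proc. Cambridge Philos. Soc.}, \textbf{167} (2019), 599--617.

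\bibitem{Shk} I. D. Shkredov, `Some new results on higher energies', 2013, arXiv:1212.6414.

\bibitem{ShkShp} I. D. Shkredov and I. E. Shparlinski, `On some multiple character sums', \emph{Mathematika}, \textbf{63} (2017), 553--560; arXiv:1610.01061.

\bibitem{ShkVyu} I. D. Shkredov and I. V. Vyugin, `On additive shifts of multiplicative subgroups', \emph{Sb. Math.}, \textbf{203} (2012), 844--863.

\bibitem{Zhi} Y. Zhi, `Incidence methods for algebraic expanders over arbitrary fields', \emph{Preprint}, 2026, arXiv:2611.24034.

\end{thebibliography}

\end{document}
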